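\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}

\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}[1]{\hfill$\square_{\ref{#1}}$\medskip}
\newcommand{\Lk}{L_{\kappa^+,\omega}}
\newcommand{\Ll}{L_{\lambda^+,\omega}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\res}{{\restriction}}
\newcommand{\e}{\mathbf e}
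\newcommand{\QQ}{\mathbb Q}

\begin{document}
\title{On the exact Hanf number of the infinitary order property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa\le\lambda$ be infinite cardinals. Let $\mu^*(\lambda,\kappa)$ be the least $\mu$
such that \underline{if} a formula of $\Ll$ orders a sequence of length $\mu$ in a model of
$\psi\in\Lk$, \underline{then} some formula of $\Lk$ orders arbitrarily long sequences in
models of $\psi$. Grossberg and Shelah showed that
$\beth_{\lambda^+}\le\mu^*(\lambda,\kappa)\le\beth_{\delta_1(\lambda,\kappa)}$, and
conjectured a value for the ordinal $\delta_1(\lambda,\kappa)$. We prove in ZFC:
\begin{itemize}
\item $\mu^*(\lambda,\kappa)=\beth_{\delta_1(\lambda,\kappa)}$ for all $\kappa\le\lambda$.
\item For $\lambda\ge2^\kappa$, the conjectured equation
$\delta_1(\lambda,\kappa)=(\cov(\lambda,\kappa)+2^\kappa)^+$ holds exactly when
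$\cov(\lambda,\kappa)=\lambda$. It fails for $\kappa=\aleph_1$ and $\lambda=\beth_{\omega_1}$.
\item If $\kappa^{\aleph_0}=\kappa$ and $\cov(\lambda,\kappa)>\lambda\ge 2^\kappa$, then
$|\delta_1(\lambda,\kappa)|=\cov(\lambda,\kappa)$.
\end{itemize}
The main tool is a way of replacing a pseudo-elementary class by a sentence without creating
an order property.
\end{abstract}

\section{Introduction}

Let $\kappa$ be an infinite cardinal and let $\psi$ be a sentence of $\Lk$. In first-order
logic, compactness stretches an infinite definable order to any length. For $\psi$ the
stretching is possible only if the given order is already long, which leads to:

\begin{problem}\label{prob}
How long must a definable order in a model of $\psi$ be, to guarantee that models of $\psi$
carry definable orders of every length?
\end{problem}

The following notions, from \cite{GrSh1} and \cite{GrSh2}, make the problem precise.

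\begin{definition}
Let $K$ be a class of structures in a vocabulary of cardinality $\le\kappa$. A sentence is
identified with its class of models.
\begin{enumerate}
\item $K$ has the \underline{$(\phi,\mu)$-order property} iff some $M\in K$ contains finite
tuples $a_i$ $(i<\mu)$ with $M\models\phi[a_i;a_j]\iff i<j$.
\item $K$ has the \underline{unbounded order property} iff there is one $\phi'\in\Lk$ such
that $K$ has the $(\phi',\mu)$-order property for every $\mu$.
\item For $\lambda\ge\kappa$, $\mu^*(\lambda,\kappa)$ is the least $\mu$ such that every
$\psi\in\Lk$ with the $(\phi,\mu)$-order property for some $\phi\in\Ll$ has the unbounded
order property.
\item For an ordinal $\gamma\ge\kappa^+$, $\mu_2^*(\gamma,\kappa)$ is defined in the same way,
with $\phi$ ranging over the formulas of $L_{\infty,\omega}$ of quantifier depth $<\gamma$.
\end{enumerate}
\end{definition}

Shelah \cite{Sh16} obtained the upper bound $\beth_{(2^\lambda)^+}$, and Grossberg and Shelah
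\cite{GrSh1} lowered it to $\beth_{\lambda^+}$ when $\kappa=\aleph_0$. Their estimates for
general $\kappa$ use two invariants. The ordinal $\delta_1(\lambda,\kappa)$ measures the
undefinability of well ordering in $\Lk$ over a well-ordered predicate of cardinality
$\le\lambda$; see Definition \ref{pin}. The cardinal
$\cov(\lambda,\kappa)=\cov(\lambda,\kappa^+,\kappa^+,\aleph_1)$ is the least size of a family
$F\subseteq[\lambda]^{\le\kappa}$ such that each set in $[\lambda]^{\le\kappa}$ is covered by
countably many members of $F$.

\begin{fact}\label{old}
{\rm (\cite{GrSh2}, 2.8 and 2.18)}
$\beth_{\lambda^+}\le\mu^*(\lambda,\kappa)\le\beth_{\delta_1(\lambda,\kappa)}$.
\end{fact}

\begin{fact}\label{oldcov}
{\rm (\cite{GrSh1}, 4.4; see \cite{GrSh2}, 2.21)}
$\delta_1(\lambda,\kappa)\le(\cov(\lambda,\kappa)+2^\kappa)^+$.
\end{fact}

\begin{conjecture}\label{conj}
{\rm (\cite{GrSh2}, 3.1)} Equality holds in Fact \ref{oldcov} whenever $\cf\kappa>\aleph_0$
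and $\lambda>2^\kappa$.
\end{conjecture}

Theorem 2.27 of \cite{GrSh2} bounds ordinals of this kind from below by Galvin--Hajnal ranks.
That alone says nothing about $\mu^*$, because the sentences which describe long well orderings
over a predicate have the unbounded order property themselves. For abstract elementary classes,
Leung \cite{Le} showed that $\beth_{(2^{LS})^+}$ is the exact Hanf number of the order property.
His problem has one cardinal parameter, and the ordered part of his examples has bounded size.
Here, when $\lambda$ is large, a single $\psi$ must admit longer and longer orders as $\phi$
grows more complex, while no one formula defines them all.

Our main result closes the gap in Fact \ref{old}, and so answers Problem \ref{prob}.

\begin{theorem}\label{A}
For all infinite $\kappa\le\lambda$ we have
$\mu^*(\lambda,\kappa)=\beth_{\delta_1(\lambda,\kappa)}$. Also
$\mu^*_2(\gamma,\kappa)=\beth_{\delta_2(\gamma,\kappa)}$ for every limit ordinal
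$\gamma\ge\kappa^+$.
\end{theorem}

The second result decides every instance of Conjecture \ref{conj}.

\begin{theorem}\label{B}
Let $\lambda\ge2^\kappa$, $\rho=\cov(\lambda,\kappa)$ and $\delta=\delta_1(\lambda,\kappa)$.
\begin{enumerate}
\item If $\rho=\lambda$ then $\delta=\rho^+$. If $\rho>\lambda$ then $\delta<\rho^+$.
\item If $\lambda^{\aleph_0}<\lambda^\kappa$ then $\lambda<\lambda^\kappa=\rho<\delta<\rho^+$.
\item If $\kappa^{\aleph_0}=\kappa$ and $\rho>\lambda$, then $\delta>\lambda^+$ and
$|\delta|=\rho$.
\end{enumerate}
\end{theorem}

For example, $\lambda=\beth_{\omega_1}$ satisfies
$\lambda^{\aleph_0}=\lambda<\lambda^{\aleph_1}=2^\lambda$. Hence
\[ \beth_{2^\lambda}<\mu^*(\lambda,\aleph_1)<\beth_{(2^\lambda)^+}, \]
so neither the earlier lower bound nor the conjectured value is the true one.

In \cite[3.2]{GrSh2} the passage from covering numbers to $\delta_1$ is proposed under a
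hypothesis on the size of $\operatorname{pcf}(\mathfrak a)$. The obstacle is that the ideals
supplied by Shelah's cov vs.\ pp theorem (\cite[II 5.4]{Shg}; see \cite{Ei} for a recent proof)
need not be definable. Gitik and Shelah \cite{GiSh} replace $\kappa$-complete ideals on $\kappa$
by the bounded ideal when $\kappa$ is weakly compact. Part (3) avoids the obstacle by using
definable ideals twice in succession, and needs no pcf theory.

\medskip\noindent
{\bf Notation}: Tuples are finite. We write $b\equiv_\infty c$ when the tuples $b,c$ satisfy the
same $L_{\infty,\omega}$-formulas in the structure under discussion. In that case, in any forcing
extension where the structure is countable, an automorphism sends $b$ to $c$. Satisfaction of
$L_{\infty,\omega}$-formulas is absolute to such extensions. A \underline{$\kappa$-pair}
$(T,\Gamma)$ is a first-order theory $T$ with a set $\Gamma$ of types, where
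$|L(T)|,|\Gamma|\le\kappa$. The class of models of $T$ omitting all types in $\Gamma$ is
$EC(T,\Gamma)$, and the class of their $L$-reducts is $PC(T,\Gamma,L)$. For a linear order $P$,
$ds(P)$ is the tree of finite strictly decreasing sequences from $P$.

\section{Review}

We use two classical results. The first allows us to specify $\kappa$-pairs by sentences of
$\Lk$, which we do without comment.

\begin{fact}\label{Ch}
{\rm (\cite{Ch})} The class of models of an $\Lk$-sentence, in a vocabulary $L$ of cardinality
$\le\kappa$, is $PC(T,\Gamma,L)$ for some $\kappa$-pair $(T,\Gamma)$.
\end{fact}

\begin{fact}\label{Mo}
{\rm (\cite{Mo}; \cite[VII \S5]{Shc})} Let $\theta$ be a sentence and $\chi(x;y)$ a formula of
$\Lk$. Suppose that for each $\mu$ some model of $\theta$ has distinct tuples $a_i$ $(i<\mu)$
with $\chi(a_i;a_j)$ for all $i<j$. Then there is an Ehrenfeucht--Mostowski blueprint, in a
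vocabulary of cardinality $\le\kappa$, such that each $EM(I)$ satisfies $\theta$ and its skeleton
$\langle a_i:i\in I\rangle$ satisfies $\chi(a_i;a_j)$ for all $i<j$.
\end{fact}

\begin{lemma}\label{scott}
Fix a blueprint in a vocabulary of cardinality $\le\kappa$. Let $B(I)$ be a fixed reduct of
$EM(I)$, possibly relativized to a unary predicate, and let $b_i\in B(I)$ be a fixed subtuple of
$a_i$. If $b_0b_1\not\equiv_\infty b_1b_0$ in $B(\QQ)$, then the class of all $B(I)$ has the
unbounded order property.
\end{lemma}
\pf As $B(\QQ)$ has at most $\kappa$ tuples, the $\Lk$-type of each is defined in $B(\QQ)$ by one
$\Lk$-formula. So equality of $\Lk$-types has the back-and-forth property. Therefore some
$\phi'\in\Lk$ holds of $b_0b_1$ and fails of $b_1b_0$. If $I$ is dense without endpoints, the
finite partial isomorphisms from $I$ to $\QQ$ induce a back-and-forth system from $B(I)$ to
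$B(\QQ)$. Thus $\phi'(x;y)\wedge x\ne y$ orders $\langle b_i:i\in I\rangle$. Every ordinal
embeds in such an $I$. \done{scott}

\begin{definition}\label{pin}
Let $(T,\Gamma)$ be a $\kappa$-pair whose models have two linearly ordered unary predicates $P$
and $Q$.
\begin{enumerate}
\item $(T,\Gamma)$ is \underline{bounding} iff for all $N\in EC(T,\Gamma)$, if $P^N$ is well
ordered then so is $Q^N$.
\item $\beta$ is \underline{pinned over $\alpha$} iff some bounding $\kappa$-pair has a model
$N\in EC(T,\Gamma)$ with $P^N$ well ordered, $\otp P^N\le\alpha$ and $\otp Q^N\ge\beta$.
\item $\delta_2(\gamma,\kappa)$ is the least ordinal that is pinned over no $\alpha<\gamma$, and
$\delta_1(\lambda,\kappa):=\delta_2(\lambda^+,\kappa)$.
\end{enumerate}
\end{definition}

These ordinals exist by Claim \ref{upper}, whose proof is independent of the rest of the paper.
Remark \ref{reading} compares the definition with the wording in \cite{GrSh2}.

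\begin{proposition}\label{closure}
Let $\gamma\ge\kappa^+$ and $\delta=\delta_2(\gamma,\kappa)$. Then $\delta$ is a limit ordinal
$\ge\gamma$, and every ordinal pinned over an ordinal below $\delta$ is below $\delta$. Moreover
$\cf\delta_1(\lambda,\kappa)>\kappa$.
\end{proposition}
\pf Clearly $\alpha+1$ is pinned over $\alpha$. Pinning is transitive: put two witnesses side by
side and add an order embedding of the second $P$ into the first $Q$. This gives the first
assertion. If $\beta_i$ is pinned over $\alpha$ for each $i<\kappa$, then so is
$\sum_{i<\kappa}\beta_i$: take the disjoint union of the witnesses, embed each $P_i$ in a common
$P$, and let $Q$ be the ordered sum of the $Q_i$. Since $\cf\lambda^+>\kappa$, the second
assertion follows. \done{closure}

\section{Coding}

To turn a pseudo-elementary class into a sentence one normally adds the missing relations to the
vocabulary, but these may define long orders. The next theorem provides a substitute.

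\begin{theorem}\label{code}
Let $K=PC(T,\Gamma,L)$, where $(T,\Gamma)$ is a $\kappa$-pair and $L$ is relational. There is a
sentence $\psi\in\Lk$, in a vocabulary containing $L$ and a unary predicate $X$, with the
following properties. Call the $L$-structure induced on $X^M$ the \underline{base} of $M$.
\begin{enumerate}
\item Every infinite member of $K$ is the base of a model of $\psi$.
\item If $M\models\psi$ and $|X^M|\ge\aleph_5$, then the base of $M$ is in $K$.
\item If $\psi$ has the unbounded order property, then so does $K$.
\end{enumerate}
\end{theorem}

We write membership in $K$ as a system of bilinear equations. A model of $\psi$ records a solution
only up to errors that have finite support along lines. In a large base the errors can be avoided,
by the argument of Kuratowski's free set theorem \cite{Ku}. In a countable base they can absorb
everything, so $L_{\infty,\omega}$ cannot see the solution. The use of regular actions of groups
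of finitely supported functions comes from Hart and Shelah \cite{HaSh}. Testing hidden values by
a bilinear pairing was suggested by the proof systems of Groth and Sahai \cite{GrSa}.

\medskip
\pf We may assume that $L(T)$ is relational. Let $B$ be an infinite $L$-structure with universe
$X$. Let $HF(B)$ be the structure of hereditarily finite sets over $B$ and $\kappa$ additional
named urelements. Each of its elements is $t(\bar x)$, where $\bar x$ lists distinct elements of
$X$ and $t$ is one of $\kappa$ \underline{shapes}, that is, hereditarily finite expressions in
variables and named urelements. So the structures $HF(B)$ are axiomatized in $\Lk$.

All finite objects below are coded in $HF(B)$, a finitely supported function being coded by its
restriction to its support. For fixed shapes, the relations between these objects that we use
depend only on finitely many atomic formulas of $B$. They are therefore uniformly
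$\Lk$-definable, absolute, and invariant under automorphisms of $B$.

\medskip\noindent
{\sf The equations.} Introduce the following unknowns:
\begin{itemize}
\item a truth value for each $L(T)$-sentence with parameters from $X$;
\item a witness, in $X$, for each such sentence of the form $\exists y\,\theta(y)$;
\item a formula of $r$, for each $r\in\Gamma$ and each tuple $b$ from $X$ of the right length.
\end{itemize}
Impose the following constraints, each on finitely many unknowns. Atomic $L$-sentences, including
equations, get their value in $B$. The values respect $\neg$ and $\wedge$, and the axioms of $T$
are true. If $\theta(b)$ is true then so is $\exists y\,\theta(y)$. If $\exists y\,\theta(y)$ is
true and has witness $b$, then $\theta(b)$ is true. If $\theta$ is the formula chosen for $(r,b)$,
then $\theta(b)$ is false. By induction on formulas, the constraints have a solution iff $B\in K$.

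Let $p,q$ range over finite sets of unknowns. Let $S_p$ be the set of assignments to $p$ that
violate no constraint lying within $p$. Let $W_p$ be the $\mathbb F_2$-vector space with basis
$S_p$. Let $U$ be the $\mathbb F_2$-vector space whose basis consists of a symbol $\e$ and all
ordered pairs of finite assignments. Define bilinear maps $W_p\times W_q\to U$ by
\[ s\cdot s'=\begin{cases}\e&\text{if $s\cup s'$ is a function,}\\
(s,s')&\text{otherwise.}\end{cases} \]
Distinct conflicting pairs cannot cancel. Hence
\begin{equation}\label{single}
\text{if $w,w'\in W_p$ and $w\cdot w'=\e$, then $w=w'\in S_p$.}
\end{equation}

\noindent
{\sf Configurations.} We consider functions of $(x_1,x_2,x_3)$, of $(x_4,x_5,x_6)$, and of all
six variables, each variable ranging over $X$. In any of these three spaces, an
\underline{$i$-line} is given by fixing all variables except $x_i$. In $X^6$, an
\underline{$ij$-plane} is given by fixing all variables except $x_i$ and $x_j$. Lines and planes
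are coded by their directions and fixed coordinates.

A \underline{configuration} $c=(f,g,z)$ consists of functions
\[ f_p(x_1,x_2,x_3)\in W_p,\qquad g_q(x_4,x_5,x_6)\in W_q,\qquad
z^i_{pq}(x_1,\dots,x_6)\in U\quad(1\le i\le6), \]
where $z^i_{pq}$ has finite support on each $i$-line and, at every point of $X^6$,
\begin{equation}\label{eq}
f_p\cdot g_q=\e+\sum_{i=1}^6z^i_{pq}.
\end{equation}

Let $G$ be the set of triples $(a,b,\zeta)$ of the following kind:
\begin{itemize}
\item $a^i_p(x_1,x_2,x_3)\in W_p$ for $i\le3$, with finite support on each $i$-line;
\item $b^j_q(x_4,x_5,x_6)\in W_q$ for $j\ge4$, with finite support on each $j$-line;
\item $\zeta^{ij}_{pq}=\zeta^{ji}_{pq}:X^6\to U$ for all $i\ne j$, with finite support on each
$ij$-plane.
\end{itemize}
Put
\[ (\tilde a,\tilde b,\tilde\zeta)(a,b,\zeta)
=(a+\tilde a,\ b+\tilde b,\ \zeta+\tilde\zeta+[\tilde a,b]), \]
where $[\tilde a,b]^{ij}_{pq}=\tilde a^i_p\cdot b^j_q$ for $i\le3<j$, and
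$[\tilde a,b]^{ij}=0$ when $i,j\le3$ or $i,j\ge4$. Since the bracket is bilinear, $G$ is a group.
Suppressing $p,q$, let $(a,b,\zeta)$ send $(f,g,z)$ to $(\hat f,\hat g,\hat z)$, where
\begin{equation}\label{act}
\begin{aligned}
\hat f&=f+\sum_{i\le3}a^i,&\qquad
\hat z^i&=z^i+a^i\cdot g+\sum_{k\ne i}\zeta^{ik}\quad(i\le3),\\
\hat g&=g+\sum_{j\ge4}b^j,&
\hat z^j&=z^j+\hat f\cdot b^j+\sum_{k\ne j}\zeta^{jk}\quad(j\ge4).
\end{aligned}
\end{equation}
The support conditions are preserved. So is (\ref{eq}), since each $\zeta^{ik}$ occurs twice and
$\hat f\cdot\hat g=f\cdot g+\sum_ia^i\cdot g+\sum_j\hat f\cdot b^j$. Applying $(a,b,\zeta)$ and
then $(\tilde a,\tilde b,\tilde\zeta)$ differs from applying their coordinatewise sum by
$\sum_{j\ge4}\tilde a^i\cdot b^j$ in $z^i$ and by $\sum_{i\le3}\tilde a^i\cdot b^j$ in $z^j$.
This is exactly the effect of the bracket, so (\ref{act}) is a group action.

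\medskip\noindent
{\sf Finite pieces.} A \underline{cell} is one of: $(p,\ell)$ with $\ell$ a line in the first
three variables; $(q,\ell')$ with $\ell'$ a line in the last three; $(p,q,\Pi)$ with $\Pi$ a
plane. An element of $G$ is a free choice of one finitely supported function for each cell. A set
of cells is \underline{closed} if, whenever it contains $(p,q,\ell\times\ell')$, it contains
$(p,\ell)$ and $(q,\ell')$. The letter $\Sigma$ will range over finite closed sets of cells.
Restricting to the cells of $\Sigma$ gives a quotient group $G_\Sigma$ of $G$, whose elements lie
in $HF(B)$.

The \underline{entries} of a configuration are the single values of the $f_p$ and $g_q$, and the
restrictions of the $z^i_{pq}$ to $i$-lines. Say that $\Sigma$ \underline{controls} the value of
$f_p$ at a point if it contains the three cells $(p,\ell)$ with $\ell$ through that point;
similarly for $g_q$. Say that it controls the restriction of $z^i_{pq}$ to an $i$-line if it
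contains the five cells $(p,q,\Pi)$ with $\Pi$ through that line. Each $\Sigma$ controls finitely
many entries.

A \underline{$\Sigma$-configuration} assigns values of the appropriate kind to the entries
controlled by $\Sigma$, and satisfies each instance of (\ref{eq}) that involves only these. If
$\Sigma$ controls an entry of $z^i$ with $i\le3$, then by closedness it contains the cell of $a^i$
and controls the entry of $g$ that appear in (\ref{act}). The corresponding statement holds for
$z^j$, $b^j$ and $f$. So (\ref{act}) defines an action of $G_\Sigma$ on $\Sigma$-configurations,
compatible with restriction.

\medskip\noindent
{\sf The sentence.} Let $\psi$ say that the universe is the disjoint union of some $HF(B)$, with
$B$ infinite, and of nonempty sets $Y_\Sigma$, one for each $\Sigma$, carrying the following
structure:
\begin{enumerate}
\item[(a)] a free and transitive action of $G_\Sigma$ on $Y_\Sigma$;
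\item[(b)] for $\Sigma'\subseteq\Sigma$, maps $y\mapsto y\res\Sigma'$ from $Y_\Sigma$ to
$Y_{\Sigma'}$, forming an inverse system, with $(hy)\res\Sigma'=(h\res\Sigma')(y\res\Sigma')$;
\item[(c)] a map $\val$ from $Y_\Sigma$ to the $\Sigma$-configurations that commutes with the
actions and with restriction.
\end{enumerate}
Here $\Sigma$ and $h$ are arguments of the new relations, so (a)--(c) need finitely many symbols.

A \underline{thread} is a choice of $y_\Sigma\in Y_\Sigma$ for all $\Sigma$ that is coherent under
restriction. Every model of $\psi$ has one. To see this, call $C$ basic if it is the closure of
one cell, so $|C|$ is $1$ or $3$. Choose $y_C$ arbitrarily when $|C|=1$. When $|C|=3$, use (a) and
(b) to choose $y_C$ restricting to the choices made for its two line cells. Given $\Sigma$ and
$y\in Y_\Sigma$, the unique elements $h_C$ with $h_C(y\res C)=y_C$, for basic $C\subseteq\Sigma$,
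glue to a unique $h\in G_\Sigma$. Then $y_\Sigma:=hy$ is the only element of $Y_\Sigma$
restricting to all these $y_C$, and coherence follows.

A thread determines a configuration $c$ by $c\res\Sigma=\val(y_\Sigma)$.

\medskip\noindent
{\sf Proof of (1).} Let $v$ solve the constraints. The constant functions $f_p=g_p=v\res p$ and
$z=0$ form a configuration $c$. Let the $Y_\Sigma$ be disjoint copies of the groups $G_\Sigma$,
acted on by left multiplication, and let $\val(h)=h(c\res\Sigma)$.

\medskip\noindent
{\sf Proof of (2).} Take the configuration of a thread. Choose $X_i\subseteq X$ of cardinality
$\aleph_{i-1}$ for $1\le i\le 6$. Let $\forall^*x_i$ mean ``for all but fewer than $|X_i|$
elements of $X_i$''. Fix $p,q,i$ and $x_{i+1},\dots,x_6$. Fewer than $|X_i|$ values of $x_i$
satisfy $z^i_{pq}(\bar x)\ne0$ for some
$(x_1,\dots,x_{i-1})\in X_1\times\dots\times X_{i-1}$. Hence (\ref{eq}) gives
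\[ \forall^*x_6\forall^*x_5\forall^*x_4\ \forall^*x_3\forall^*x_2\forall^*x_1\quad
f_p(x_1,x_2,x_3)\cdot g_q(x_4,x_5,x_6)=\e. \]
Each block of three quantifiers defines a proper filter. Take $q=p$ and fix one good triple
$(x_4,x_5,x_6)$. By (\ref{single}), $f_p$ is almost everywhere equal to one $s_p\in S_p$. By
(\ref{single}) again, $g_p=s_p$ almost everywhere. For arbitrary $p,q$ we now get
$s_p\cdot s_q=\e$. So $\bigcup_ps_p$ is a function and solves the constraints.

\medskip
For (3) we need a claim. Let $A$ be a finite set of indices $p$, and let $u\subseteq X$ be finite.
Write $\Sigma(A,u)$ for the set of cells whose indices lie in $A$ and whose fixed coordinates lie
in $u$. It is finite and closed.

\begin{claim}\label{gauge}
Suppose $X$ is countable and $\Sigma_l=\Sigma(A_l,u_l)$ for $l=0,1$. If the configurations $c,c'$
satisfy $c\res\Sigma_l=c'\res\Sigma_l$ for $l=0,1$, then $c'=hc$ for some $h\in G$ that vanishes
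on all cells of $\Sigma_0\cup\Sigma_1$.
\end{claim}
\pf Identify $X$ with $\omega$. Fix either one index and a triple $\bar x$, and put $d=1$; or two
indices and a $6$-tuple $\bar x$, and put $d=2$. Call $l\in\{0,1\}$ active if $A_l$ contains the
fixed indices, and put $O_l=\{i:x_i\notin u_l\}$. Call a coordinate $k$ spare if there is no
active $l$ with $k\in O_l$ and $|O_l|\le d$. At most $2d$ of the $3d$ coordinates are not spare.
The \underline{pivot} is the spare $k$ with $x_k$ least, ties being broken by the least $k$.

Let $E$ be a set of $d$ coordinates containing the pivot $k$. Then:
\begin{enumerate}
\item[(i)] if $l$ is active and $O_l\subseteq E$, then $k\notin O_l$;
\item[(ii)] $x_k\le\max(u_0\cup u_1\cup\{x_j:j\notin E\})$.
\end{enumerate}
Statement (i) holds because $k$ is spare. If (ii) fails, then $k\in O_0\cap O_1$, so at most
$2(d-1)$ other coordinates are not spare. One of the $2d$ coordinates outside $E$ is then spare
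and has a smaller value, a contradiction.

First take $d=1$. Let $a^k_p(\bar x)=f_p(\bar x)+f'_p(\bar x)$ if $k$ is the pivot, and $0$
otherwise. By (ii), $a^k_p$ has finite support on each $k$-line. Suppose $k$ is the pivot and the
cell of the $k$-line through $\bar x$ belongs to $\Sigma_l$. Then (i) gives $O_l=\emptyset$, so
$\Sigma_l$ controls $f_p(\bar x)$ and $a^k_p(\bar x)=0$. Define $b$ from $g+g'$ in the same way.
Now $(a,b,0)$ vanishes on $\Sigma_0\cup\Sigma_1$, so applying it leaves each $c\res\Sigma_l$
unchanged. We may therefore assume $f=f'$ and $g=g'$.

Next take $d=2$, fix $p,q$, and put $w^i=z^i+z'^i$. By (\ref{eq}), $\sum_iw^i=0$. At a point
$\bar x$ with pivot $k$, let $\zeta^{ik}(\bar x)=w^i(\bar x)$ for $i\ne k$, and let
$\zeta^{ij}(\bar x)=0$ if $k\notin\{i,j\}$. Then $\sum_{j\ne i}\zeta^{ij}=w^i$ for every $i$,
including $i=k$.

On a fixed $ik$-plane, the points with pivot $k$ have bounded $x_k$ by (ii), and for each value of
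$x_k$ the function $w^i$ has finite support. The points with pivot $i$ are treated symmetrically.
So $\zeta^{ik}$ has finite support on the plane. Finally, suppose $k$ is the pivot and the cell of
the $ik$-plane through $\bar x$ belongs to $\Sigma_l$. By (i), $O_l\subseteq\{i\}$. So $\Sigma_l$
controls $z^i$ on the $i$-line through $\bar x$, and $w^i(\bar x)=0$. Thus $(0,0,\zeta)$ is as
required. \done{gauge}

\noindent
{\sf Proof of (3).} Suppose $\phi'\in\Lk$ orders arbitrarily long sequences $\langle m_i\rangle$
in models of $\psi$. A model has cardinality $|X|+\kappa$, so by (2) we may assume that the bases
lie in $K$. Expand each model by relations on $X$ witnessing this, and by a thread
$\Sigma\mapsto y_\Sigma$.

Given a tuple $m$, choose $A,u$ such that $\Sigma\subseteq\Sigma(A,u)$ whenever a member of $m$
lies in $Y_\Sigma$. Replace each such member $hy_\Sigma$ by the pair $(\Sigma,h)$, marking the
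places where this was done. The resulting tuple, together with $A$, $u$ and
$\val(y_{\Sigma(A,u)})$, is a \underline{code} for $m$. It is an element of $HF(B)$, and being a
code for $m$ is expressible in $\Lk$.

There are only $\kappa$ shapes. So for some fixed shape $t$ there are arbitrarily long sequences in
which each $m_i$ has a code $t(\bar x_i)$. Fact \ref{Mo} gives a blueprint with skeleton
$\langle m_i\bar x_i\rangle$ that preserves all of the above. Let $M=EM(\QQ)$, let $B$ be its
base, and let $c$ be the configuration of its thread. By Lemma \ref{scott} it suffices to show
that $\bar x_0\bar x_1\not\equiv_\infty\bar x_1\bar x_0$ in $B$.

Suppose otherwise, and pass to a forcing extension in which $M$ is countable. Some automorphism
$\pi$ of $B$ exchanges $\bar x_0$ and $\bar x_1$. It acts on $HF(B)$ and on configurations, and it
exchanges the codes of $m_0$ and $m_1$. Let $\Sigma_0,\Sigma_1$ be the sets $\Sigma(A,u)$ of these
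codes. Then $\pi$ exchanges $\Sigma_0$ with $\Sigma_1$, and $c\res\Sigma_0$ with $c\res\Sigma_1$.
Hence $(\pi c)\res\Sigma_l=c\res\Sigma_l$ for $l=0,1$.

Claim \ref{gauge} gives $h^*\in G$ that vanishes on $\Sigma_0\cup\Sigma_1$ and satisfies
$h^*c=\pi c$. Extend $\pi$ to $M$ by
\[ hy_\Sigma\longmapsto\pi(h)\,(h^*\res\pi\Sigma)\,y_{\pi\Sigma}\qquad(h\in G_\Sigma). \]
This bijection respects the actions and the restrictions. It respects $\val$ because
\[ (h^*\res\pi\Sigma)(c\res\pi\Sigma)=(\pi c)\res\pi\Sigma=\pi(c\res\Sigma). \]
So it is an automorphism for the vocabulary of $\psi$. As $h^*$ vanishes on
$\Sigma_0\cup\Sigma_1$, it exchanges $m_0$ and $m_1$. This contradicts
$\phi'(m_0;m_1)\wedge\neg\phi'(m_1;m_0)$. \done{code}

\section{The Hanf Number}

Here we prove Theorem \ref{A}. Fix a limit ordinal $\gamma\ge\kappa^+$ and let
$\delta=\delta_2(\gamma,\kappa)$. Formulas of $\Ll$ have quantifier depth $<\lambda^+$, so
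$\mu^*(\lambda,\kappa)\le\mu_2^*(\lambda^+,\kappa)$. Since $\delta$ is a limit ordinal, both
equations of the theorem follow from Propositions \ref{up} and \ref{down}.

The first of these is due to Grossberg and Shelah. Part of its proof is omitted in \cite{GrSh2},
so we include one, by the method of \cite{BaKu}.

\begin{proposition}\label{up}
$\mu_2^*(\gamma,\kappa)\le\beth_\delta$.
\end{proposition}
\pf Let $M\models\psi$ be an $L$-structure in which $\phi$ orders
$\langle a_i:i<\beth_\delta\rangle$. Choose $\alpha\in[\kappa,\gamma)$ at least as large as the
depth of $\phi$, and put a copy $P$ of $\alpha+1$ inside $M$. For $n$-tuples $b,c$ and $\xi\in P$,
let $D_n(\xi,b,c)$ mean that a formula of depth $\le\xi$ in the vocabulary $L$ distinguishes $b$
from $c$. The following statement is true, and is expressible in $\Lk$:
\begin{quote}
$(*)$ If $D_n(\xi,b,c)$, then either an atomic $L$-formula distinguishes $b$ from $c$, or for some
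$\eta<\xi$ we have $\exists x\forall y\,D_{n+1}(\eta,bx,cy)$ or
$\exists y\forall x\,D_{n+1}(\eta,bx,cy)$.
\end{quote}
In any model of $(*)$ with $P$ well ordered, $D_n(\xi,b,c)$ implies $b\not\equiv_\infty c$ in the
$L$-reduct, by induction on $\xi$. Expand further to a Skolemized $M^*$, in a vocabulary of size
$\le\kappa$, so that $\psi\wedge(*)$ follows from $Th(M^*)$ and the omission of a set $\Gamma$ of
at most $\kappa$ types which $M^*$ omits.

Take a large regular $\chi$. Expand $\langle H(\chi),\in\rangle$ by $P=\alpha+1$, $Q=\delta$, and
constants for $M^*$, the sequence $\langle a_i\rangle$, the types in $\Gamma$, the set of
first-order formulas of $L(M^*)$, and each such formula. The theory of this expansion and the type
of a new formula form a $\kappa$-pair. It is not bounding, since $\delta$ is not pinned over
$\alpha+1$. So it has a model $N$ with $P^N$ well ordered and $Q^N$ not. The copy of $M^*$ in $N$
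is a model of $Th(M^*)$ that omits $\Gamma$.

Thinning a descending sequence, choose $\beta_n\in Q^N$ with $\beta_{n+1}+n+1\le\beta_n$. All of
them lie above $P^N$. So, in $N$, there are at most $\beth_{\alpha+1}\le\beth_{\beta_{n+1}}$ types
over $P$. Using the Erd\H os--Rado theorem in $N$, choose sets of indices
$I_0\supseteq I_1\supseteq\cdots$ such that $N$ satisfies: $|I_n|\ge\beth_{\beta_n}$, and all
increasing $n$-tuples from $\langle a_i:i\in I_n\rangle$ have the same type over $P$.

The restrictions of these types to the empty set form a blueprint. Its models satisfy $Th(M^*)$
and omit $\Gamma$. If $t(a_{i_1},\dots,a_{i_n})\in P^{EM(\QQ)}$ with $i_1<\dots<i_n$, send it to
the constant value of $t$ on increasing tuples from $I_n$. This is an order embedding into $P^N$,
so $P^{EM(\QQ)}$ is well ordered. Also $D_k(\max P,a_0a_1,a_1a_0)$ holds for the appropriate $k$.
Hence $a_0a_1\not\equiv_\infty a_1a_0$ in the $L$-reduct, and Lemma \ref{scott} applies.
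\done{up}

\begin{proposition}\label{down}
For each $\beta<\delta$ there are $\psi\in\Lk$ and $\phi$ of quantifier depth $<\gamma$ such that
$\psi$ has the $(\phi,\beth_\beta)$-order property but not the unbounded order property. If
$\gamma=\lambda^+$, then $\phi\in\Ll$.
\end{proposition}
\pf We may assume $\beta\ge\kappa+\omega^2$. Take a bounding pair $(T,\Gamma)$ and
$N_0\in EC(T,\Gamma)$ with $\otp P^{N_0}=\alpha<\gamma$ and $\otp Q^{N_0}\ge\beta$. After
appending a copy of $P$ to $Q$, increasing $\beta$, and taking an elementary submodel, we may
assume $\otp Q^{N_0}=\beta$ and $\|N_0\|=|\beta|$.

Given linear orders $(Z,\lhd)$ and $P$, put $P_{ab}=P+1$ if $a\lhd b$, and $P_{ab}=P$ otherwise.
Let $B(Z,\lhd,P)$ be the disjoint union of $Z$ and of a copy of $ds(P_{ab})$ for each
$(a,b)\in Z^2$. It has just two relations: $R(a,b,x)$ says that $x$ is the root of the tree of
$(a,b)$, and $E(x,y)$ says that $y$ is an immediate successor of $x$.

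Let $K$ consist of the copies of those $B(Z,\lhd,P)$ for which there are
\begin{itemize}
\item $N\in EC(T,\Gamma)$, with universe contained in $Z$ and $P^N=P$;
\item an extensional relation $\varepsilon$ on $Z$, and a map $r:Z\to Q^N$ such that
$a\mathrel\varepsilon b$ implies $r(a)<r(b)$.
\end{itemize}
Expand the structure by these data and by $\lhd$, and label each node other than a root by its last
term (using a predicate for the added top element). The expansions are axiomatized in $\Lk$. So
$K=PC(T',\Gamma',\{R,E\})$ for a $\kappa$-pair $(T',\Gamma')$.

\begin{claim}\label{trees}
If $P$ is countable and not well ordered, then $ds(P)\cong ds(P+1)$.
\end{claim}
\pf Let $\xi$ be the type of the largest well-ordered initial segment of $P$. Consider all
countable linear orders $P'$ that are not well ordered and have this same $\xi$; both $P$ and $P+1$
are among them. The cones above the immediate successors of the root of $ds(P')$ consist of one
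copy of $ds(\eta)$ for each $\eta<\xi$, and $\aleph_0$ trees $ds(P'')$ with $P''$ again such an
order. So any two of these trees can be matched level by level. \done{trees}

\begin{claim}\label{noorder}
$K$ does not have the unbounded order property.
\end{claim}
\pf Otherwise Fact \ref{Mo} gives a blueprint for the expanded structures whose skeleton
$\langle m_i\rangle$ is ordered by a formula $\phi'$ in the vocabulary $\{R,E\}$. Let
$M=EM(\QQ)$, and let $\sigma$ be the automorphism induced by $i\mapsto i+1$.

If $P^M$ were well ordered, then $Q^M$ would be too. Then $(Z,\varepsilon)$ would be well founded
and extensional, hence rigid. Each node is determined by its pair $(a,b)$ and the labels along its
branch, so $M$ would be rigid. But $\sigma(m_0)=m_1\ne m_0$. So $P^M$ is not well ordered. Pass to
a forcing extension where $M$ is countable. By Claim \ref{trees}, the trees of all pairs are now
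isomorphic.

Close the set of members of $m_i$ under taking predecessors, and under passing from a root to its
$a$ and $b$. This gives a finite set $C_i$, which we list without repetition, uniformly in $i$, as
$c_i^1,\dots,c_i^n$. If $c_0^k=c_1^l$, indiscernibility gives $c_1^k=c_2^l=c_0^k=c_1^l$, so $k=l$.
Thus there is a permutation $\tau$ of $C=C_0\cup C_1$ that equals $\sigma$ on $C_0$ and
$\sigma^{-1}$ on $C_1$. It commutes with the closure operations, and for each node $x\in C$ the
cones above $x$ and $\tau x$ are isomorphic.

Extend $\tau$ by the identity on $Z\setminus C$, and send the root of $(a,b)$ to the root of
$(\tau a,\tau b)$. Trees whose roots lie outside $C$ are disjoint from $C$; map them by arbitrary
isomorphisms. For a node $x\in C$, each isomorphism type of cone occurs equally often among the
immediate successors of $x$ and of $\tau x$. The finitely many successors in $C$ are already
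matched by $\tau$, with types preserved. So the remaining ones, whose cones miss $C$, can be
matched as well. We obtain an $\{R,E\}$-automorphism that exchanges $m_0$ and $m_1$, contrary to
the choice of $\phi'$. \done{noorder}

Let $\psi$ be given by Theorem \ref{code} for $K$. By Claim \ref{noorder} it does not have the
unbounded order property. Take $Z=V_\beta$, with membership and the rank function, a copy of $N_0$
inside $Z$, and a well ordering $\lhd$ of type $|V_\beta|=\beth_\beta$. Then $B(Z,\lhd,\alpha)\in K$,
so it is the base of a model of $\psi$. Put
\[ \theta_\xi(x):=\bigwedge_{\eta<\xi}\exists y\,(E(x,y)\wedge\theta_\eta(y)),\qquad
\phi(a;b):=\exists x\,(R(a,b,x)\wedge\theta_{\alpha+1}(x)), \]
with quantifiers restricted to $X$. For an ordinal $\alpha'$, the root of $ds(\alpha')$ satisfies
$\theta_\xi$ iff $\xi\le\alpha'$. So $\phi$ defines $\lhd$ on $Z$. Its depth is $\alpha+2<\gamma$,
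and it belongs to $\Ll$ when $\alpha<\lambda^+$. \done{down}

\section{Covering Numbers}

Here we prove Theorem \ref{B}. Let $\lambda\ge2^\kappa$, $\rho=\cov(\lambda,\kappa)$ and
$\delta=\delta_1(\lambda,\kappa)$. Note that $\lambda\le\rho\le\lambda^\kappa$. We begin with a
form of Fact \ref{oldcov} in which the bound on $P$ is fixed.

\begin{claim}\label{upper}
Let $(T,\Gamma)$ be bounding and $\alpha<\lambda^+$. The order types of $Q^N$, for
$N\in EC(T,\Gamma)$ with $P^N$ well ordered of type $\le\alpha$, are bounded below $\rho^+$. This
holds for $\Gamma$ of any cardinality.
\end{claim}
\pf We may assume that $T$ has Skolem functions. Suppose that for each $\xi<\rho^+$ there is such
a model $N_\xi$ with $\otp Q^{N_\xi}>\xi$. Identify its $P$ and $Q$ with ordinals, and number the
terms by ordinals $<\kappa$. Close a covering family for $\kappa\times\alpha$ under subsets. This
gives a family $\mathcal F$ of size $\le\rho$ such that every partial function from $\kappa$ to
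$\alpha$ is a union of countably many members of $\mathcal F$.

A node is a model $N_\xi$ together with some $\eta\in ds(Q^{N_\xi})$. Its height is the last term
of $\eta$, or $\otp Q^{N_\xi}$ if $\eta$ is empty. For each node, write the partial function
$t\mapsto t(\eta)\in P$ as $\bigcup_{k<\omega}F_{\eta,k}$ with $F_{\eta,k}\in\mathcal F$. The
colour of a node of length $n$ consists of
\[ \operatorname{tp}(\eta),\qquad
\langle\operatorname{dom}F_{\eta\res m,k}:m\le n,\ k<\omega\rangle,\qquad
\langle F_{\eta\res m,k}:m,k\le n\rangle. \]
There are at most $\rho$ colours, and the colour of a node determines those of its initial
segments. We choose colours $c_n$ of length $n$, each extending the previous one, such that for
every $\xi<\rho^+$ some node of colour $c_n$ has height $>\xi$.

{\sf This is possible:} The choice of $c_0$ uses only the regularity of $\rho^+$. Given $c_n$,
append each $\xi<\rho^+$ to a node of colour $c_n$ and height $>\xi$. Some colour occurs for
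$\rho^+$ values of $\xi$.

{\sf This is enough:} The types in the $c_n$ cohere. Let $N$ be the Skolem hull of a sequence
$q_0>q_1>\cdots$ realizing their union. Each finitely generated submodel of $N$ embeds elementarily
in some $N_\xi$, so $N\in EC(T,\Gamma)$. Suppose $t(q_0,\dots,q_{m-1})\in P^N$. The colour $c_m$
specifies a $k$ with $t\in\operatorname{dom}F_{\eta\res m,k}$. So $t(\eta\res m)$ is the same
ordinal for all nodes of colour $c_n$ and all $n\ge m,k$. These eventual values give an order
embedding of $P^N$ into $\alpha$. But $Q^N$ is not well ordered, a contradiction. \done{upper}

\noindent
{\sf Proof of \ref{B}(1).} Up to renaming there are $2^\kappa\le\rho$ bounding $\kappa$-pairs. So
for each $\alpha<\lambda^+$ the least ordinal not pinned over $\alpha$ is below $\rho^+$. Now
$\delta$ is the supremum of these $\lambda^+$ ordinals. Hence $\lambda^+\le\delta\le\rho^+$, and
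$\delta<\rho^+$ if $\lambda<\rho$.

\medskip
We turn to the lower bounds. Let $|S|\le\kappa$. Call an ideal $J$ on $S$ \underline{definable} if
it is proper and, for some $\theta\in\Lk$, it is the $\aleph_1$-complete ideal generated by
$\{A\subseteq S:\langle S,A,s\rangle_{s\in S}\models\theta\}$. There are at most $2^\kappa$
definable ideals on $S$. A family of functions on $S$ is \underline{$J$-separated} if any two
distinct members agree only on a set in $J$. The next claim combines the idea of
\cite[2.27]{GrSh2} with a standard counting argument in the style of \cite{GaHa} and \cite{Shg}.

\begin{claim}\label{sep}
If $J$ is definable, $\alpha<\delta$, and $\mathcal F\subseteq{}^S\alpha$ is $J$-separated, then
$|\mathcal F|<\delta$.
\end{claim}
\pf Write $g<_Jf$ for $\{s:g(s)\ge f(s)\}\in J$. This is a well-founded partial order on
${}^S\alpha$. Let $r$ be its rank function and let the ordinal $\beta$ be the range of $r$.

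Consider the structure with sorts $S$, $P=\alpha$, $Q=\beta$ and ${}^S\alpha$, with evaluation,
$r$, and constants for the elements of $S$. We may assume that $\emptyset$ satisfies $\theta$. Add
relations $R_n$ $(n<\omega)$ such that, whenever $g<_Jf$, the sets $R_n(f,g,\cdot)$ satisfy
$\theta$ and cover $\{s:g(s)\ge f(s)\}$. A sentence of $\Lk$ says that $S$ consists of the
constants, that $r$ is onto $Q$, and that for each $q<r(f)$ there is $g$ with $r(g)=q$ for which
the $R_n$ behave as described. In any model of it, a descending sequence in $Q$ yields a
$<_J$-descending sequence of functions from $S$ to $P$. Since $J$ is proper and
$\aleph_1$-complete, this yields a descending sequence in $P$. So $\beta$ is pinned over $\alpha$,
and $\beta<\delta$ by Proposition \ref{closure}.

It remains to show that each $\mathcal F'\subseteq\mathcal F$ on which $r$ is constant has size
$\le2^\kappa$, for then $|\mathcal F|\le2^\kappa\cdot|\beta|<\delta$. Suppose not. Take
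$N\prec H(\chi)$ of size $2^\kappa$, closed under $\kappa$-sequences, with $S\subseteq N$ and
$\mathcal F',\alpha\in N$. Choose $f\in\mathcal F'\setminus N$. Let $f^*(s)$ be the least ordinal
of $N$ that is $\ge f(s)$, and let $A=\{s:f(s)=f^*(s)\}$. Both $f^*$ and $A$ are in $N$. By
elementarity, some $g\in\mathcal F'\cap N$ equals $f^*$ on $A$ and is below $f^*$ off $A$. As
$g\ne f$, we have $A\in J$. The values of $g$ lie in $N$, so $g<f$ off $A$. Thus $r(g)<r(f)$, a
contradiction. \done{sep}

\noindent
{\sf Proof of \ref{B}(2).} Let $\mu\le\lambda$ be least with $\mu^\kappa\ge\lambda$. Then
$\mu^\kappa=\lambda^\kappa>\lambda$, so $\mu>2^\kappa$. By minimality $\nu^\kappa<\mu$ for all
$\nu<\mu$. It follows that $\tau:=\cf\mu\le\kappa$. Let $\langle\mu_i:i<\tau\rangle$ increase to
$\mu$. The sequences $\langle x\cap\mu_i:i<\tau\rangle$, for $x\in[\mu]^{\le\kappa}$, are
$\lambda^\kappa$ pairwise eventually different functions into a set of size $\mu$. Since
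$\mu^{\aleph_0}<\lambda^\kappa$, the cardinal $\tau$ is uncountable, so the bounded ideal on $\tau$
is definable. Claim \ref{sep} gives $\rho\le\lambda^\kappa<\delta\le\rho^+$. Hence
$\rho=\lambda^\kappa$, and (1) completes the proof.

\medskip\noindent
{\sf Proof of \ref{B}(3).} Assume $\kappa^{\aleph_0}=\kappa$. Put $\mu=\lambda$ if
$\delta=\lambda^+$, and $\mu=|\delta|$ otherwise. Every family as in Claim \ref{sep} has size
$\le\mu$. We show that $\rho\le\mu$. When $\rho>\lambda$ this excludes $\delta=\lambda^+$, and
together with (1) it gives $|\delta|=\rho$.

For each definable $J$ on $\kappa$ choose a maximal $J$-separated subfamily of ${}^\kappa\lambda$.
Let $\mathcal F=\{e_\xi:\xi<\mu\}$ list all restrictions, to subsets of $\kappa$, of members of
these families. By maximality, for each $g:\kappa\to\lambda$ and each definable $J$ there is
$A\notin J$ with $g\res A\in\mathcal F$. Call a partial function from $\kappa$ to $\lambda$
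\underline{good} if all its countable restrictions lie in $\mathcal F$.

\begin{claim}\label{good1}
Every $g:\kappa\to\lambda$ is a union of countably many good functions.
\end{claim}
\pf Let $J$ be the $\aleph_1$-complete ideal generated by the sets $A$ with $g\res A$ good. This
condition on $A$ says that $D\not\subseteq A$ for each countable $D$ with
$g\res D\notin\mathcal F$. There are at most $\kappa^{\aleph_0}=\kappa$ such $D$, so the condition
is a sentence of $\Lk$. If $J$ were proper it would be definable, and we would have
$g\res A\in\mathcal F$ for some $A\notin J$. But members of $\mathcal F$ are good. Hence
$\kappa\in J$. \done{good1}

\begin{claim}\label{good2}
There are at most $\mu$ good functions.
\end{claim}
\pf As $2^\kappa\le\mu$, we may fix a nonempty domain $A\subseteq\kappa$. Let
$S=[A]^{\le\aleph_0}$, so $|S|\le\kappa$. The sets $\{D\in S:i\notin D\}$, for $i\in A$, generate a
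definable ideal $J$, and $\bigcup Y=A$ whenever $Y\notin J$. For each $\alpha\le\mu$ with
$\alpha<\delta$ choose a maximal $J$-separated family $\mathcal G_\alpha\subseteq{}^S\alpha$. The
union of these families has size $\le\mu$.

Let $g$ be good with domain $A$. Choose $H:S\to\mu$ with $g\res D=e_{H(D)}$. Then
$H\in{}^S\alpha$ for one of our $\alpha$: take $\alpha=\mu$ if $\mu<\delta$, and use
$\cf\delta>\kappa$ if $\mu=\delta$. By maximality, $H$ agrees with some $H'\in\mathcal G_\alpha$
on a set $Y\notin J$. So $g=\bigcup_{D\in Y}e_{H'(D)}$, and there are at most $\mu$ pairs
$(H',Y)$. \done{good2}

The ranges of the good functions witness $\rho\le\mu$. \done{B}

Combining Theorems \ref{A} and \ref{B} we obtain:

\begin{corollary}
\begin{enumerate}
\item If $\kappa^{\aleph_0}=\kappa$ and $\lambda\ge2^\kappa$, then
$\mu^*(\lambda,\kappa)=\beth_{\lambda^+}$ iff $\cov(\lambda,\kappa)=\lambda$.
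\item Assume GCH and $\lambda>\kappa$. If $\aleph_0<\cf\lambda\le\kappa$, then
$\beth_{\lambda^+}<\mu^*(\lambda,\kappa)<\beth_{\lambda^{++}}$. Otherwise
$\mu^*(\lambda,\kappa)=\beth_{\lambda^+}$.
\end{enumerate}
\end{corollary}

In the last case the bounded members of $[\lambda]^{\le\kappa}$ witness
$\cov(\lambda,\kappa)=\lambda$.

\section{Concluding Remarks}

Theorem \ref{A} and Theorem \ref{B}(1) need no further hypotheses. Our computation of the
cardinality of $\delta_1$ does, and we have not been able to remove them. We propose the following
replacement for Conjecture \ref{conj}.

\begin{conjecture}
If $\cov(\lambda,\kappa)>\lambda\ge2^\kappa$, then
$|\delta_1(\lambda,\kappa)|=\cov(\lambda,\kappa)$.
\end{conjecture}

By Theorem \ref{B}, the only case left open is that in which both $\kappa<\kappa^{\aleph_0}$ and
$\lambda^{\aleph_0}=\lambda^\kappa$.

\begin{remark}\label{reading}{\rm
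The failure of Conjecture \ref{conj} does not depend on how the definition of $\delta_1$ in
\cite{GrSh2} is read.
\begin{enumerate}
\item There $Q$ is the complement of $P$. This makes no difference: append a copy of $P+\kappa$ to
$Q$, pass to a small elementary submodel, and transfer the structure to $P\cup Q$.
\item There the hypothesis is that every $\delta'<\delta$ is reached in some model. If $\otp P$ may
vary with $\delta'$, the pair saying $Q\cong P$ gives $\delta_1>\lambda^+$, whereas
\cite[2.19]{GrSh2} has $\delta_1(\lambda,\aleph_0)=\lambda^+$. Definition \ref{pin} is normalized
to agree with the latter. The other reading adds at most $1$.
\item Definition 2.5 of \cite{GrSh2} allows $\lambda$ omitted types, while its Definition 2.23 and
the proof of its Theorem 2.8 use $\kappa$ types, as we do. Allowing more types can only increase
$\delta_1$. With no bound on $|\Gamma|$ there are at most $2^{2^\kappa}$ pairs, and Claim
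\ref{upper} still applies. So Theorem \ref{B} holds for that reading whenever
$\lambda\ge2^{2^\kappa}$, in particular for $\kappa=\aleph_1$ and $\lambda=\beth_{\omega_1}$.
\end{enumerate}}
\end{remark}

\end{document}
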